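# A short elementary proof of the characterization of the non-central Wallach set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of both directions of the Mayerhofer conjecture, now a theorem, which determines when a non-central Wishart distribution exists. Necessity follows from the sign of one polynomial, which we identify by counting roots. Sufficiency follows from a construction with finitely many Gaussian and chi-square variables. We use no stochastic calculus and no zonal polynomials. Gindikin's theorem for real symmetric matrices is obtained as a special case.

## 1. The theorem and its earlier proofs

Fix $p\ge1$. Let $\mathcal P$ be the cone of real positive semidefinite $p\times p$ matrices, and write $u>0$ if $u$ is positive definite. For $\alpha\in\mathbb R$, $x,\Sigma\in\mathcal P$ and $u>0$, put

$$u_\Sigma=u(I+2\Sigma u)^{-1}=(u^{-1}+2\Sigma)^{-1}$$

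and

$$L(u)=\det(I+2\Sigma u)^{-\alpha/2}\,e^{-\operatorname{tr}(xu_\Sigma)}
=\Big(\frac{\det u_\Sigma}{\det u}\Big)^{\alpha/2}e^{-\operatorname{tr}(xu_\Sigma)}.\tag{1}$$

A random matrix $X\in\mathcal P$ has the *non-central Wishart law* $W(\alpha,x,\Sigma)$ if $\mathbb E e^{-\operatorname{tr}(uX)}=L(u)$ for all $u>0$.

**Theorem.** *Let $\alpha\in\mathbb R$, $x\in\mathcal P$ and $\Sigma>0$. The law $W(\alpha,x,\Sigma)$ exists if and only if*

$$\alpha\ge p-1,\qquad\text{or}\qquad \alpha\in\{0,1,\dots,p-2\}\ \text{ and }\ \operatorname{rank}x\le\alpha .$$

This is Theorem 1 of Graczyk and Małecki [GM], with $\alpha=2\beta$ and $x=x_0$. (We order the factors of $u_\Sigma$ as in [GMM, LM2]. The order is immaterial for $\Sigma=I$, the case to which [GM] reduces.)

### Previous results

The case $x=0$ is due to Gindikin [G], with a simpler proof by Shanbhag [Sh]. Peddada and Richards [PR] treated $x$ of rank one. Mayerhofer [M1] proved the weaker bound $\operatorname{rank}x\le\alpha+1$ and conjectured the theorem. We know of four proofs of necessity.

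- Graczyk and Małecki [GM] use Itô calculus, non-colliding particle systems and a comparison theorem for stochastic differential equations.
- Graczyk, Małecki and Mayerhofer [GMM] build a Wishart semigroup from a single law. They then compute its action on elementary symmetric functions by Itô calculus.
- Letac and Massam [LM2] use Gindikin's theorem, zonal polynomials, and the decomposition of the law at $\alpha=p-1$ into singular and absolutely continuous parts.
- Mayerhofer [M2, §§2–3] gives the simplest earlier proof that we know. Its final sign argument is short, but it rests on three inputs: the formula of [PR] for moments of zonal polynomials, the strict positivity of contiguous generalized binomial coefficients, and a lemma of [GMM] transferring existence from $x$ to every $tx$ with $t\ge0$.

The papers above that address sufficiency take it from the existence theory of Wishart diffusions [B], or from the zonal series for the density [LM1] followed by a limit at $\alpha=p-1$.

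### What is new

The contribution is the proof.

For necessity, we keep the idea of testing the law against a nonnegative polynomial [Sh, PR, GMM, M2]. The new step is the proof of the Lemma in §3, which replaces all three inputs of [M2]. It shows that the required moment, for every real $\alpha$, is forced by its leading term and by the fact that a sum of $k$ rank-one matrices has rank at most $k$.

Moment formulas of this kind are classical for Gaussian samples [Sa, SK], and the case $x=0$ is a form of Cayley's identity (see [CSS]). We assume neither. Our parameter $t$ plays the role of the exponential tilting in [M1, LM2].

For sufficiency, we borrow the splitting of $\Sigma$ into rank-one pieces that Ahdida and Alfonsi [AA] introduced to simulate Wishart diffusions. They work with commuting generators and explicit solutions of stochastic differential equations. We show that the splitting itself proves existence, by two short identities between Laplace transforms. The endpoint $\alpha=p-1$ needs no separate treatment.

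Sections 2–4 contain the whole proof and use no result from the references.

## 2. Gaussian squares

If $\xi\sim N(m,\Sigma)$, with $\Sigma\in\mathcal P$ possibly singular, then

$$\mathbb E e^{-\xi^Tu\xi}=\det(I+2\Sigma u)^{-1/2}e^{-m^Tu_\Sigma m}.$$

Indeed, in coordinates where $u=I$ and $\Sigma$ is diagonal, this is a product of one-dimensional Gaussian integrals. Thus $\xi\xi^T\sim W(1,mm^T,\Sigma)$.

By (1), adding independent Wishart matrices with the same $\Sigma$ adds their parameters $(\alpha,x)$. Writing $x=m_1m_1^T+\dots+m_km_k^T$ gives the following familiar fact.

> **(G)** If $k\ge0$ is an integer and $\operatorname{rank}x\le k$, then there is a random matrix $X\sim W(k,x,\Sigma)$ with $\operatorname{rank}X\le k$.

## 3. Necessity

Suppose that $X\sim W(\alpha,x,\Sigma)$ with $\Sigma>0$. For invertible $a$ we have $(a^Tua)_\Sigma=a^Tu_{a\Sigma a^T}\,a$, so $aXa^T\sim W(\alpha,axa^T,a\Sigma a^T)$. We may therefore assume

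$$\Sigma=I,\qquad x=\operatorname{diag}(\lambda_1,\dots,\lambda_p),\qquad \lambda_1\ge\dots\ge\lambda_p\ge0 .$$

Let $e_k$ denote the $k$-th elementary symmetric polynomial. As usual, $e_0$ and empty products equal $1$.

**Lemma.** *If $W(\alpha,x,I)$ exists, then for $1\le n\le p$ and $0<t<1$,*

$$R:=\sum_{k=0}^{n}t^k\,e_k(\lambda_1,\dots,\lambda_n)\prod_{j=k}^{n-1}(\alpha-j)\ \ge\ 0 .$$

*Proof.* Fix $n$ and $t$, and define $w>0$ by $I+2w=t^{-1}I$. Let $\Delta$ be the leading $n\times n$ minor. Let $\partial=(\partial_{ij})$, where $\partial_{ij}$ differentiates in $u$ along the symmetrized matrix unit $(E_{ij}+E_{ji})/2$. Thus $\partial_{ij}\operatorname{tr}(uy)=y_{ij}$ for symmetric $y$.

Formula (1) makes sense for all real $\alpha,\lambda_1,\dots,\lambda_p$, whether or not the law exists. So we can define

$$P(\alpha,\lambda)=\frac{(\Delta(-\partial)L)(w)}{t^n\,L(w)} .$$

When the law does exist, differentiation under the expectation gives

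$$t^nL(w)\,P(\alpha,\lambda)=\mathbb E\big[\Delta(X)\,e^{-\operatorname{tr}(wX)}\big]\ge0 .\tag{2}$$

This is justified because $|X_{ij}|\le\operatorname{tr}X$, and $\operatorname{tr}(uX)\ge\varepsilon\operatorname{tr}X$ for some $\varepsilon>0$ and all $u$ near $w$.

It remains to show that $P=R$. We claim that both have the following two properties.

1. It is a polynomial in $(\alpha,\lambda)$, equal to $\prod_{i=1}^n(\alpha+t\lambda_i)$ plus terms of total degree less than $n$.
2. It vanishes whenever $\alpha\in\{0,\dots,n-1\}$ and $\lambda\in[0,\infty)^p$ has at most $\alpha$ nonzero entries.

For $R$, property 1 is clear. Property 2 holds because the terms with $k\le\alpha$ contain the zero factor $j=\alpha$, and the terms with $k>\alpha$ have $e_k=0$.

For $P$, property 2 follows from (G) and (2), since $\Delta$ vanishes on matrices of rank less than $n$. For property 1, put $s=I+2u$ and write $L=e^{-\varphi}$, so that

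$$\varphi=\tfrac\alpha2\log\det s+\tfrac12\operatorname{tr}\big(x(I-s^{-1})\big),
\qquad \partial\varphi=\alpha s^{-1}+s^{-1}xs^{-1}.$$

By the product rule, $e^{\varphi}\Delta(-\partial)e^{-\varphi}$ equals $\Delta(\partial\varphi)$ plus a linear combination of products with fewer than $n$ factors, each factor being a derivative of $\varphi$ of some order. Every such factor is linear in $(\alpha,\lambda)$. Since $\partial\varphi(w)=t(\alpha I+tx)$, property 1 follows.

Hence $P-R$ has total degree less than $n$ and has property 2. Write

$$P-R=\sum_{|\mu|<n} q_\mu(\alpha)\,\lambda^\mu ,$$

and consider a monomial $\lambda^\mu$ that involves exactly $k$ of the variables. Its coefficient $q_\mu$ has degree less than $n-k$. Set the other $p-k$ variables $\lambda_i$ to zero. For each $\alpha\in\{k,\dots,n-1\}$, the resulting polynomial vanishes on $[0,\infty)^k$ by property 2, so $q_\mu(\alpha)=0$. Thus $q_\mu$ has $n-k$ roots and is zero. This proves $P=R$. ∎

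Now let $t\downarrow0$. The Lemma shows that the lowest nonzero coefficient of $R$, as a polynomial in $t$, cannot be negative.

For $n=1$ we have $R=\alpha+t\lambda_1$, so $\alpha\ge0$. Suppose that $\alpha<p-1$, and take $n=\lfloor\alpha\rfloor+2\le p$. If $\alpha$ were not an integer, the constant term

$$\alpha(\alpha-1)\cdots(\alpha-n+1)$$

would be negative, since its last factor is negative and the others are positive. So $\alpha=n-2$ is an integer. Only two terms of $R$ then survive:

$$R=-t^{n-1}e_{n-1}(\lambda_1,\dots,\lambda_n)+t^ne_n(\lambda_1,\dots,\lambda_n).$$

It follows that $\lambda_1\cdots\lambda_{n-1}\le e_{n-1}(\lambda_1,\dots,\lambda_n)\le0$. Hence $\lambda_{n-1}=0$, that is, $\operatorname{rank}x\le n-2=\alpha$. This proves necessity.

## 4. Sufficiency

The case $\alpha\in\{0,\dots,p-2\}$ with $\operatorname{rank}x\le\alpha$ is (G). So fix $\alpha\ge p-1$, and call $\Sigma\in\mathcal P$ *good* if $W(\alpha,x,\Sigma)$ exists for every $x\in\mathcal P$. Every $\Sigma>0$ is a sum of $p$ matrices $vv^T$ with $v\ne0$, so the following two steps finish the proof.

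**Step 1: $\Sigma=vv^T$ is good for every $v\neq0$.**

Given $x\in\mathcal P$, let $c\ge0$ be the largest number with $x-cvv^T\in\mathcal P$. By maximality this matrix is singular. So (G) provides

$$Y\sim W(p-1,\;x-cvv^T,\;\Sigma).$$

Put $\delta=\alpha-p+1\ge0$. Independently of $Y$, let $N$ be Poisson with mean $c/2$. Given $N$, let $Z$ be gamma distributed with scale $2$ and shape $\delta/2+N$, where shape $0$ means $Z=0$. This non-central chi-square variable satisfies

$$\mathbb Ee^{-qZ}=\mathbb E(1+2q)^{-\delta/2-N}=(1+2q)^{-\delta/2}e^{-cq/(1+2q)}\qquad(q\ge0).$$

Take $q=v^Tuv$. Then $\det(I+2\Sigma u)=1+2q$. Also $(I+2\Sigma u)v=(1+2q)v$, so $v^Tu_\Sigma v=q/(1+2q)$. The last display therefore says that $Zvv^T\sim W(\delta,cvv^T,\Sigma)$. Hence

$$Y+Zvv^T\sim W(\alpha,x,\Sigma).$$

**Step 2: if $\Sigma$ and $\Sigma'$ are good, so is $\Sigma+\Sigma'$.**

The law $W(\alpha,y,\Sigma')$ depends measurably on $y$, because its Laplace transform does. (Apply the monotone class theorem to the functions $e^{-\operatorname{tr}(u\,\cdot)}$, $u>0$, which are closed under products and generate the Borel sets of $\mathcal P$.)

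We may therefore draw $Y\sim W(\alpha,x,\Sigma)$ and then, given $Y$, draw $X\sim W(\alpha,Y,\Sigma')$. For $u>0$ put $u'=u_{\Sigma'}>0$. Then $(u')_\Sigma=(u^{-1}+2\Sigma'+2\Sigma)^{-1}=u_{\Sigma+\Sigma'}$. Applying (1) twice gives

$$\mathbb Ee^{-\operatorname{tr}(uX)}
=\Big(\frac{\det u'}{\det u}\Big)^{\alpha/2}\,\mathbb Ee^{-\operatorname{tr}(u'Y)}
=\Big(\frac{\det u_{\Sigma+\Sigma'}}{\det u}\Big)^{\alpha/2}e^{-\operatorname{tr}(xu_{\Sigma+\Sigma'})}.$$

Thus $X\sim W(\alpha,x,\Sigma+\Sigma')$. This completes the proof of the Theorem. ∎
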